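\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Two normalized standing waves for the biharmonic NLS with positive dispersion: a short proof up to the Sobolev critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun, Yao and Zhang obtained two solutions of prescribed mass for the biharmonic Schr\"odinger equation with positive second-order dispersion and a mass supercritical power, including the Sobolev critical one. One is a ground state of negative energy, and the other has positive energy. We give a short proof of both theorems, with the sign change of the solutions and their limits as the dispersion vanishes. In each case compactness follows from a lower bound for the action at one auxiliary frequency, valid for all masses up to the prescribed one. We need no subadditivity inequalities, no continuity of the levels in the mass, no expansions of truncated bubbles and no Palais--Smale sequences. The second solution is found in an explicit range of parameters. At the critical exponent this is the whole range in which the ground state is obtained.
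\end{abstract}

\section{Introduction}

Consider the Schr\"odinger equation with mixed dispersion
\[
i\partial_t\psi-\Delta^2\psi-\mu\Delta\psi+|\psi|^{p-2}\psi=0,\qquad (t,x)\in\R\times\R^N,
\]
which originates in the work of Karpman and Shagalov \cite{KS} on laser beams. Its flow preserves the $L^2$ norm, so one looks for standing waves $\psi=e^{i\lambda t}u(x)$ with that norm prescribed. For a given $a>0$ this leads to
\begin{equation}\label{eq}
\Delta^2u+\mu\Delta u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N,\qquad \|u\|_2=a,
\end{equation}
where $\lambda\in\R$ is unknown. The solutions are the critical points of
\[
\Psi_\mu(u)=\frac12\|\Delta u\|_2^2-\frac\mu2\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\quad\text{on}\quad S_a=\{u\in H^2(\R^N):\|u\|_2=a\}.
\]
We work with real-valued functions. Remark \ref{complex} shows that complex-valued ones give the same levels. Put $\bar p=2+8/N$, and let $4^*=2N/(N-4)$ if $N\ge5$ and $4^*=\infty$ otherwise. In all statements and proofs $p$ is finite, $\bar p<p\le4^*$, and
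\[
\gamma=\frac{N(p-2)}{4p}\in(0,1],\qquad q=p\gamma\in(2,p].
\]
Note that $\gamma=1$ exactly when $p=4^*$.

The dilations $(s\star u)(x)=s^{N/2}u(sx)$ preserve the mass and define the fibering map
\[
\phi_u(s)=\Psi_\mu(s\star u)=\frac{s^4}2\|\Delta u\|_2^2-\frac{\mu s^2}2\|\nabla u\|_2^2-\frac{s^{2q}}p\|u\|_p^p,\qquad s>0.
\]
The Pohozaev manifold is $\cP_a=\{u\in S_a:Q(u)=0\}$, where
\[
Q(u)=\phi_u'(1)=2\|\Delta u\|_2^2-\mu\|\nabla u\|_2^2-2\gamma\|u\|_p^p,
\]
and $\cP_a^\pm=\{u\in\cP_a:\pm\phi_u''(1)>0\}$. Let $\cC$ be the best constant in the Gagliardo--Nirenberg inequality \eqref{GN} below, and set
\[
\kappa=\frac{\cC^pa^{p-q}}p,\qquad \rho=\big(2(q-1)\kappa\big)^{-\frac1{q-2}},\qquad \mu_0=\frac{(q-2)\rho}{(q-1)a}.
\]
For $\mu>0$, the inequality $\mu<\mu_0$ is the smallness condition used in \cite{LY,SYZ}, namely
\[
\mu^{q-2}a^{p-2}<\frac{p}{2\cC^p(q-1)}\Big(\frac{q-2}{q-1}\Big)^{q-2}.
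\]

The earlier work falls into three cases. For $p\le\bar p$ one minimizes on $S_a$; see \cite{BCDN,BFJ,FJMM}. For $p>\bar p$ and $\mu<0$ one minimizes on $\cP_a$; see \cite{BCGJ}. For $p>\bar p$ and small $\mu>0$ every fiber has a local minimum and a maximum, as in Soave's study of combined nonlinearities \cite{So}, and two solutions are expected. For $\bar p<p<\min\{4,4^*\}$, Luo and Yang \cite{LY} found two radial solutions, and Fern\'andez, Jeanjean, Mandel and Mari\c{s} \cite{FJMM} found local minimizers without symmetry. Sun, Yao and Zhang \cite{SYZ} obtained both solutions in the full space $H^2(\R^N)$ and reached $p=4^*$ for $N\ge9$. Our aim is a simpler proof of their two-solution result, which consists of Theorems 1.2 and 1.4 of \cite{SYZ}. We do not discuss their further results on least action solutions and on the Cauchy problem.

\begin{definition}
A \emph{ground state} of \eqref{eq} is a critical point of $\Psi_\mu|_{S_a}$ of least energy among all such critical points. A sequence is \emph{compact up to translations} if some subsequence, after a translation of each term, converges in $H^2(\R^N)$.
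\end{definition}

\subsection{Main results}

The first solution is a local minimizer. Set
\[
\cM_a=\{u\in S_a:\|\Delta u\|_2<\rho\},\qquad \alpha_\mu=\inf_{\cM_a}\Psi_\mu .
\]

\begin{theorem}\label{T1}
Let $\bar p<p<4$ and $5\le N\le8$, or $\bar p<p\le4^*$ and $N\ge9$. Let $0<\mu<\mu_0$.
\begin{itemize}
\item[(i)] The level $\alpha_\mu$ is attained and equals $\inf_{\cP_a^+}\Psi_\mu$. The ground states are exactly the minimizers of $\Psi_\mu$ on $\cM_a$.
\item[(ii)] Every ground state $u_\mu^+$ changes sign and solves \eqref{eq} with some $\lambda_\mu^+>\mu^2/4$.
\item[(iii)] As $\mu\to0^+$, we have $\alpha_\mu\to0^-$, $\lambda_\mu^+\to0^+$ and $\|\Delta u_\mu^+\|_2\to0$.
\end{itemize}
\end{theorem}

The proof uses the action
\[
I_\omega(u)=\Psi_\mu(u)+\frac\omega2\|u\|_2^2
\]
at the frequency $\omega=-2\alpha_\mu/a^2$. This functional is nonnegative on the boundary of the set $\{\|u\|_2\le a,\ \|\Delta u\|_2\le\rho\}$. Homogeneity turns this into an inequality on all of $H^2(\R^N)$, which prevents a minimizing sequence from splitting.

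For the second solution, set
\[
M_\mu=\inf_{\cP_a^-}\Psi_\mu,\qquad \beta=\frac{\|\nabla U\|_2^2}{\|U\|_2\|\Delta U\|_2},\qquad \mu_a=\min\{1,2\beta\}\,\mu_0,
\]
where $U\in S_a$ is a fixed optimizer of \eqref{GN}. Its existence is recalled in Section 2 for $p=4^*$, $N\ge9$, and proved in Section 4 for $p<4^*$.

\begin{theorem}\label{T2}
Let $\bar p<p<4^*$ and $N\ge1$, or $p=4^*$ and $N\ge9$. Let $0<\mu<\mu_a$.
\begin{itemize}
\item[(i)] The level $M_\mu$ is positive and attained. Every minimizer $u_\mu^-$ is a critical point of $\Psi_\mu|_{S_a}$.
\item[(ii)] The function $u_\mu^-$ changes sign and solves \eqref{eq} with some $\lambda_\mu^->0$.
\item[(iii)] Let $p<4^*$. As $\mu\to0^+$, $M_\mu$ tends to the ground state energy of \eqref{eq} with $\mu=0$. Up to subsequences and translations, $u_\mu^-$ converges in $H^2(\R^N)$ to a ground state of that problem.
\item[(iv)] Let $p=4^*$. As $\mu\to0^+$, we have $M_\mu\to\frac2N\cS^{N/4}$ and $\lambda_\mu^-\to0$, where $\cS$ is the Sobolev constant. Up to sign and translations, $u_\mu^-\to U_\eps$ in $H^2(\R^N)$, where $U_\eps$ is the bubble \eqref{bubble} with $\|U_\eps\|_2=a$.
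\end{itemize}
\end{theorem}

\begin{remark}
In \cite{SYZ} the second solution is obtained for $\mu$ below a non-explicit threshold. Here the threshold is explicit. For $p=4^*$ it equals $\mu_0$, because $\beta>1/2$ by Remark \ref{beta}.
\end{remark}

The proof in \cite{SYZ} studies both levels as functions of the mass. It establishes a strict inequality coupling them, by separate arguments for $p<4^*$ and $p=4^*$, and estimates a ground state glued to a truncated bubble. We replace these steps by the inequality
\begin{equation}\label{key0}
\max_{s>0}I_\omega(s\star u)\ge M_\mu+\frac\omega2a^2\qquad\text{whenever }0<\|u\|_2\le a,
\end{equation}
now with $\omega=\mu\beta\rho/(2a)$. It says that each piece of a split minimizing sequence already costs the full action. Its proof takes a few lines and is the same for all $p$. The fiber of $u\in S_a$ depends on only two scale-invariant quotients, and $U$ maximizes one of them. So either the other quotient is at least $\beta$, or $U$ is a better competitor than $u$.

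Several ingredients come from earlier work. The fiber analysis follows \cite{So,LY}. The role of the level $-\mu^2a^2/8$, and test functions with frequencies near a sphere, are due to \cite{BFJ}; see also \cite{LY,FJMM}. Working on the $L^2$ ball is an idea of Bieganowski and Mederski \cite{BM}. Comparing two pieces at the smaller of their fiber maxima is taken from \cite{SYZ}; see also \cite{WW}. Lemma \ref{split} combines the Brezis--Lieb lemma with a frequency cut-off familiar from profile decompositions \cite{Ge}, and Lemma \ref{opt} adapts the classical argument of Lieb \cite{Li}. For the sign change, \cite{SYZ} refers to an argument of \cite{BCDN} for radial solutions. We use instead a Gaussian test function, which needs no symmetry.

Section 2 contains the common tools. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, which are independent of each other.

\section{Preliminary results}

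We write $H^2=H^2(\R^N)$, with $\|u\|_{H^2}^2=\|\Delta u\|_2^2+\|u\|_2^2$. Apart from linear elliptic regularity, we use three known facts.

(i) For $u\in H^2$ one has the interpolation and Gagliardo--Nirenberg inequalities \cite{Ni}
\begin{equation}\label{GN}
\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2,\qquad \|u\|_p^p\le\cC^p\|u\|_2^{p-q}\|\Delta u\|_2^q .
\end{equation}
By an optimizer of \eqref{GN} we mean a nonzero function with equality in the second one.

(ii) For $p=4^*$ one has $\cC=\cS^{-1/2}$, and the extremals are exactly the nonzero multiples of translates of
\begin{equation}\label{bubble}
U_\eps(x)=\big(N(N-4)(N^2-4)\big)^{\frac{N-4}8}\eps^{\frac{N-4}4}\big(\eps+|x|^2\big)^{-\frac{N-4}2},\qquad\eps>0;
\end{equation}
see \cite{Li,CT}. These satisfy $\Delta^2U_\eps=U_\eps^{4^*-1}$ and $\|\Delta U_\eps\|_2^2=\cS^{N/4}$. For $N\ge9$ they lie in $H^2$, and $\|U_\eps\|_2=\eps\|U_1\|_2$.

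(iii) If $\{u_n\}$ is bounded in $L^p$ and $u_n\to u$ a.e., then $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$ \cite{BL}.

\medskip
For $u\ne0$ the quotients
\[
b(u)=\frac{\|\nabla u\|_2^2}{\|u\|_2\|\Delta u\|_2},\qquad c(u)=\frac{\|u\|_p^p}{\cC^p\|u\|_2^{p-q}\|\Delta u\|_2^q}
\]
lie in $(0,1]$. They are invariant under translations, dilations and multiplication by constants. For $b,c\in(0,1]$ define
\[
g_{b,c}(r)=\frac{r^2}2-\frac{\mu a}2\,br-\kappa c\,r^q,\qquad H(b,c)=\max_{r\ge0}g_{b,c}(r).
\]
If $\|u\|_2=\theta a$ with $0<\theta\le1$, then
\begin{equation}\label{fiber}
\phi_u(s)=g_{\theta b(u),\,\theta^{p-q}c(u)}(r),\qquad r=\|\Delta(s\star u)\|_2=s^2\|\Delta u\|_2 .
\end{equation}

\begin{lemma}\label{shape}
Let $0<\mu<\mu_0$ and $b,c\in(0,1]$. Then $g=g_{b,c}$ has exactly two critical points $r^+<\rho<r^-$, and $g''(r^+)>0>g''(r^-)$. It increases on $(r^+,r^-)$ and decreases elsewhere. Moreover,
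\begin{equation}\label{gbox}
g(r)\ge\frac{ar}2\Big(\frac{\mu_0}\rho\,r-\mu b\Big)\qquad\text{for }0\le r\le\rho .
\end{equation}
In particular $g(r^+)<0$, $H(b,c)=g(r^-)$, and $g\ge\delta_0:=\frac12a\rho(\mu_0-\mu)$ on $[\rho,r^-]$.
\end{lemma}

\begin{proof}
The identities $\kappa\rho^{q-2}=\frac1{2(q-1)}$ and $\frac{q-2}{q-1}=\frac{\mu_0a}{\rho}$ give \eqref{gbox}, and also $g'(\rho)\ge\frac a2(\mu_0-\mu)>0$. The function $g'$ is strictly concave, and is negative at $0$ and near infinity. So it has exactly two zeros, both simple, one on each side of $\rho$. The rest follows since $g(0)=0$.
\end{proof}

For $0<\|u\|_2\le a$, let $s_u<\bar s_u$ be the critical points of $\phi_u$ that correspond to $r^+<r^-$ under \eqref{fiber}. For $u\in S_a$ we have $s_u\star u\in\cP_a^+$ and $\bar s_u\star u\in\cP_a^-$, and $s_u$ minimizes $\phi_u$ on $\{s:\|\Delta(s\star u)\|_2\le\rho\}$. Lemma \ref{shape} therefore translates as follows.

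\begin{corollary}\label{cor}
Let $0<\mu<\mu_0$. Then $\cP_a=\cP_a^+\cup\cP_a^-$, $\cP_a^+\subset\cM_a$, $\Psi_\mu<0$ on $\cP_a^+$, and
\[
-\infty<\alpha_\mu=\inf_{\cP_a^+}\Psi_\mu=\inf_{\cP_a}\Psi_\mu<0,\qquad
M_\mu=\inf_{u\in S_a}H(b(u),c(u))\ge\delta_0 .
\]
If $\|u\|_2\le a$ and $\|\Delta u\|_2\le\rho$, then
\begin{equation}\label{box}
\Psi_\mu(u)\ge\frac12\|\Delta u\|_2\Big(\frac{\mu_0a}\rho\|\Delta u\|_2-\mu\|u\|_2\Big).
\end{equation}
\end{corollary}

The next lemma is our only compactness tool. It treats vanishing and concentration as one more way of splitting.

\begin{lemma}\label{split}
Let $\{u_n\}\subset S_a$ be bounded in $H^2$. After passing to a subsequence and translating each term, we can write $u_n=v_n+w_n$ with $\|v_n\|_2,\|w_n\|_2\le a$, $\lim\|v_n\|_2>0$ and
\begin{equation}\label{add}
X(u_n)=X(v_n)+X(w_n)+o(1)\quad\text{for }X=\|\cdot\|_2^2,\ \|\nabla\cdot\|_2^2,\ \|\Delta\cdot\|_2^2,\ \|\cdot\|_p^p,
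\end{equation}
in such a way that one of the following holds:
\begin{itemize}
\item[(a)] $v_n=u$ does not depend on $n$;
\item[(b)] $\|v_n\|_p\to0$ and $\|\nabla w_n\|_2\to0$.
\end{itemize}
In particular, if $\liminf\|u_n\|_p>0$ and $w_n\to0$ in $H^2$, then \textup{(a)} holds and $u_n\to u$ in $H^2$.
\end{lemma}

\begin{proof}
Suppose that a translated subsequence has a weak limit $u\ne0$. We may assume that it also converges a.e. Take $v_n=u$ and $w_n=u_n-u$. Weak convergence and the Brezis--Lieb lemma give \eqref{add}, and $\|w_n\|_2<a$ for large $n$.

Otherwise $u_n(\cdot+y_n)\rightharpoonup0$ for every sequence $\{y_n\}\subset\R^N$. The Fourier projection $P_R$ onto $\{|\xi|\le R\}$ is a convolution with an $L^2$ function, so $\|P_Ru_n\|_\infty\to0$ for each fixed $R$. Choose $R_n\to\infty$ so slowly that $v_n=P_{R_n}u_n$ tends to $0$ uniformly, and put $w_n=u_n-v_n$. Then
\[
\|v_n\|_p^p\le a^2\|v_n\|_\infty^{p-2}\to0,\qquad \|w_n\|_2+R_n^{-1}\|\nabla w_n\|_2\le 2R_n^{-2}\|\Delta u_n\|_2 .
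\]
This gives (b), $\|v_n\|_2\to a$, and \eqref{add} for the $L^p$ norm. The three quadratic quantities add exactly, by Plancherel's theorem.
\end{proof}

\begin{lemma}\label{sol}
Let $\mu\ge0$ and let $u\in S_a$ be a weak solution of \eqref{eq}. Then $Q(u)=0$ and
\begin{equation}\label{lambda}
\lambda a^2=\frac\mu2\|\nabla u\|_2^2+(1-\gamma)\|u\|_p^p .
\end{equation}
If $\mu>0$, then $\lambda>0$ and $u$ changes sign.
\end{lemma}

\begin{proof}
\emph{Regularity and the Pohozaev identity.} These are standard, and we recall the argument. If $p=4^*$, the difference quotient $d=(u(\cdot+h)-u)/|h|$ satisfies
\[
\|\Delta d\|_2^2\le\mu\|\nabla d\|_2^2+|\lambda|\|d\|_2^2+(p-1)\int_{\R^N}\big(|u|^{p-2}+|u(\cdot+h)|^{p-2}\big)d^2\,dx .
\]
The function $|u|^{p-2}$ is the sum of a bounded function and one of arbitrarily small $L^{N/4}$ norm. By the H\"older and Sobolev inequalities, the last term is at most $\frac12\|\Delta d\|_2^2+C\|d\|_2^2$, uniformly in $h$. Since $d$ is bounded in $H^1$, we get $u\in H^3$.

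Thus, for every $p$, we have $u\in L^r$ for some $r\ge p$ with $r>q$, that is, with $\frac4N-\frac{p-2}r>0$. For $K>\mu^2/4$ and $1<t<\infty$, the operator $\Delta^2+\mu\Delta+K$ is an isomorphism from $W^{4,t}$ onto $L^t$, and it sends $u$ to $|u|^{p-2}u+(K-\lambda)u$. By the Sobolev embedding we may lower $1/r$ by any amount less than $\frac4N-\frac{p-2}r$. After finitely many steps $u$ is bounded, and then $u\in W^{4,t}$ for $2\le t<\infty$. In particular $u$ is continuous and tends to $0$ at infinity.

Now test the equation with $\chi(x/R)(x\cdot\nabla u+\frac N2u)$, where $\chi$ is a smooth cut-off equal to $1$ near $0$. Integrating by parts and letting $R\to\infty$ gives $Q(u)=0$. Testing with $u$ then gives \eqref{lambda}.

\emph{Sign change.} Let $\mu>0$, so that $\lambda>0$ by \eqref{lambda}. Suppose that $u$ has one sign, say $u\ge0$. Fix $k$ with $k^4>\|u\|_\infty^{p-2}$, and put $\varphi=e^{kx_1-\eps|x|^2}$ and $z=ke_1-2\eps x$. Then $(\Delta^2+\mu\Delta+\lambda)\varphi=W\varphi$, where
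\[
W=\big(|z|^2-2(N+2)\eps\big)^2-8(N+2)\eps^2+\mu\big(|z|^2-2N\eps\big)+\lambda .
\]
As $\eps\to0^+$, we have $W\ge\lambda-O(\eps)$ on $\R^N$, and $W\to k^4+\mu k^2+\lambda$ uniformly on balls. Since $u^{p-2}\le\lambda/2$ outside some ball, $W>u^{p-2}$ on all of $\R^N$ for small $\eps$. But testing the equation with $\varphi$ gives $\int(W-u^{p-2})u\varphi\,dx=0$, a contradiction.
\end{proof}

\section{The existence of ground states}

In this section the hypotheses of Theorem \ref{T1} hold. In particular $p<4$.

\begin{lemma}\label{test}
We have $\alpha_\mu<-\mu^2a^2/8$.
\end{lemma}

\begin{proof}
For $0<\eps<\mu/2$ let $\Omega=\{\xi:\,||\xi|^2-\mu/2|<\eps\}$, and define $u\in S_a$ by $\hat u=a|\Omega|^{-1/2}\mathbf 1_\Omega$. Since $|\xi|^2\le\mu$ on $\Omega$, we have $\|\Delta u\|_2\le\mu a<\rho$, so $u\in\cM_a$. For $|x|\le\mu^{-1/2}$,
\[
u(x)=(2\pi)^{-N/2}a|\Omega|^{-1/2}\int_\Omega\cos(x\cdot\xi)\,d\xi\ge C_1|\Omega|^{1/2}\ge C_2\,\eps^{1/2},
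\]
with positive constants independent of $\eps$. Hence
\[
\Psi_\mu(u)+\frac{\mu^2a^2}8=\frac12\Big\|\Delta u+\frac\mu2u\Big\|_2^2-\frac1p\|u\|_p^p\le\frac{a^2\eps^2}2-C_3\,\eps^{p/2}.
\]
This is negative for small $\eps$ because $p<4$.
\end{proof}

\begin{proposition}\label{P1}
Every minimizing sequence $\{u_n\}\subset\cM_a$ for $\alpha_\mu$ is compact up to translations, and the limit lies in $\cM_a$.
\end{proposition}

\begin{proof}
Take $\omega=-2\alpha_\mu/a^2$. By Lemma \ref{test}, $\omega>\mu^2/4$, so
\[
T(u)=\|\Delta u\|_2^2-\mu\|\nabla u\|_2^2+\omega\|u\|_2^2
\]
is equivalent to $\|u\|_{H^2}^2$. Note that $I_\omega(u)=\frac12T(u)-\frac1p\|u\|_p^p$. Put
\[
\tau(u)=\max\{\|u\|_2/a,\ \|\Delta u\|_2/\rho\}.
\]
If $\tau(u)=1$, then either $u\in\cM_a$, or $\|\Delta u\|_2=\rho$ and $\Psi_\mu(u)>0$ by \eqref{box}. In both cases $I_\omega(u)\ge0$. Applying this to $u/\tau(u)$ gives
\begin{equation}\label{gauge}
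I_\omega(u)\ge\frac12\big(1-\tau(u)^{p-2}\big)T(u)\qquad\text{for all }u\in H^2 .
\end{equation}

For the minimizing sequence, $I_\omega(u_n)\to0$. As $T$ is bounded away from zero on $S_a$, this forces $\liminf\|u_n\|_p>0$. For large $n$ we have $\Psi_\mu(u_n)<0$, so \eqref{box} gives
\begin{equation}\label{small}
\|\Delta u_n\|_2<\mu\rho/\mu_0<\rho .
\end{equation}
Write $u_n=v_n+w_n$ as in Lemma \ref{split}. By \eqref{add} and \eqref{small}, $\tau(v_n)\le1$ for large $n$. Also $\limsup\tau(w_n)<1$, because $\lim\|v_n\|_2>0$. Now \eqref{add} and \eqref{gauge} yield
\[
o(1)=I_\omega(v_n)+I_\omega(w_n)\ge\frac12\big(1-\tau(w_n)^{p-2}\big)T(w_n).
\]
So $w_n\to0$ in $H^2$, and $\{u_n\}$ converges by Lemma \ref{split}. The limit lies in $\cM_a$ by \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Proposition \ref{P1} gives a minimizer, which is a critical point because $\cM_a$ is open in $S_a$. Every critical point lies in $\cP_a$ by Lemma \ref{sol}. By Corollary \ref{cor}, its energy is at least $\alpha_\mu$, and if equality holds it lies in $\cP_a^+\subset\cM_a$. This proves (i).

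(ii) The sign change is in Lemma \ref{sol}. Testing the equation with $u_\mu^+$ and using Lemma \ref{test}, we get
\[
\lambda_\mu^+a^2=-2\alpha_\mu+\Big(1-\frac2p\Big)\|u_\mu^+\|_p^p>\frac{\mu^2a^2}4 .
\]

(iii) By \eqref{box}, $\|\Delta u_\mu^+\|_2<\mu\rho/\mu_0$ and $0>\alpha_\mu\ge-\frac12\mu a\rho$. Here $\rho$ and $\mu_0$ do not depend on $\mu$. Then $\lambda_\mu^+\to0^+$ by \eqref{lambda} and \eqref{GN}.
\end{proof}

\section{The existence of a high-energy solution}

In this section $p<4^*$, or $p=4^*$ and $N\ge9$. In the second case all optimizers of \eqref{GN} have the same value of $b$, by \eqref{bubble}, and this value is $\beta$. The first lemma provides $U$ when $p<4^*$, and will also give the limits as $\mu\to0^+$.

\begin{lemma}\label{opt}
Let $\{u_n\}\subset S_a$ satisfy $\|\Delta u_n\|_2\to r\in(0,\infty)$ and $c(u_n)\to1$. If $p=4^*$, assume also that $b(u_n)\ge\beta$. Then $\{u_n\}$ is compact up to translations.
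\end{lemma}

\begin{proof}
Clearly $\liminf\|u_n\|_p>0$. Apply Lemma \ref{split}. Along a subsequence, $\|v_n\|_2^2\to xa^2$ with $x>0$, and $\|\Delta v_n\|_2^2\to yr^2$. Put $z=(1-\gamma)x+\gamma y\in[0,1]$. Applying \eqref{GN} to both pieces, and then the weighted arithmetic-geometric mean inequality, we obtain
\[
1\le\big(x^{1-\gamma}y^\gamma\big)^{p/2}+\big((1-x)^{1-\gamma}(1-y)^\gamma\big)^{p/2}\le z^{p/2}+(1-z)^{p/2}.
\]
Thus $z\in\{0,1\}$. If $\gamma<1$, this forces $x=y=1$, so $w_n\to0$ in $H^2$.

Let $\gamma=1$, so that $y\in\{0,1\}$. In case (a), $y>0$ since $u\ne0$. In case (b), $y>0$ since $\|\nabla v_n\|_2^2\ge\beta ar+o(1)$. Hence $y=1$ and $\|\Delta w_n\|_2\to0$. By \eqref{GN}, $\|\nabla w_n\|_2\to0$ and $\|w_n\|_p\to0$. This excludes (b) and shows that $c(u)=1$. Therefore
\[
\beta\|u\|_2\,r=\|\nabla u\|_2^2=\lim\|\nabla u_n\|_2^2\ge\beta ar .
\]
So $\|u\|_2=a$, and again $w_n\to0$ in $H^2$.
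\end{proof}

For $p<4^*$, apply the lemma to a maximizing sequence for $c$, scaled so that $\|u_n\|_2=a$ and $\|\Delta u_n\|_2=1$. Thus in all cases we have a function $U\in S_a$ with $c(U)=1$ and $b(U)=\beta$. From now on,
\[
0<\mu<\mu_a,\qquad \omega=\frac{\mu\beta\rho}{2a}.
\]
The central step is the next lemma, whose first part is \eqref{key0}.

\begin{lemma}\label{key}
There is $\delta>0$ such that every $u\in H^2$ with $0<\|u\|_2\le a$ satisfies
\begin{itemize}
\item[(i)] $I_\omega(\bar s_u\star u)\ge M_\mu+\frac\omega2a^2$;
\item[(ii)] $I_\omega(s\star u)\ge\delta\min\{1,\|s\star u\|_{H^2}^2\}$ for $0<s\le\bar s_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $H$ is nonincreasing in each variable. Evaluating $g_{\theta b,c}$ at the maximum point $r^->\rho$ of $g_{b,c}$ gives
\begin{equation}\label{slope}
H(\theta b,c)\ge H(b,c)+\frac12\mu a\rho\,b\,(1-\theta),\qquad0<\theta\le1 .
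\end{equation}
Let $\|u\|_2=\theta a$. Put $v=u/\theta$ if $b(u)\ge\beta$, and $v=U$ otherwise. In both cases
\[
v\in S_a,\qquad b(v)\ge\max\{b(u),\beta\},\qquad c(v)\ge c(u).
\]
By \eqref{fiber}, \eqref{slope} and Corollary \ref{cor},
\[
\phi_u(\bar s_u)=H\big(\theta b(u),\theta^{p-q}c(u)\big)\ge H\big(\theta b(v),c(v)\big)\ge M_\mu+\omega a^2(1-\theta).
\]
Add $\frac\omega2\theta^2a^2$ to both sides and use $1-\theta+\frac12\theta^2\ge\frac12$.

(ii) Let $r=\|\Delta(s\star u)\|_2$. If $r\ge\rho$, then $I_\omega(s\star u)\ge\delta_0$ by Lemma \ref{shape}. If $r\le\rho$, then \eqref{box} gives
\[
2I_\omega(s\star u)\ge\frac{\mu_0a}\rho\,r^2-\mu r\|u\|_2+\omega\|u\|_2^2 .
\]
This quadratic form in $(r,\|u\|_2)$ has discriminant $\mu(\mu-2\beta\mu_0)<0$, so it is positive definite.
\end{proof}

We shall also use the identity
\begin{equation}\label{G}
G(u):=\Psi_\mu(u)-\frac{Q(u)}{2q}=\frac{q-2}{2q}\|\Delta u\|_2^2-\frac{(q-1)\mu}{2q}\|\nabla u\|_2^2 .
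\end{equation}

\begin{proposition}\label{P2}
Every minimizing sequence $\{u_n\}\subset\cP_a^-$ for $M_\mu$ is compact up to translations, and the limit lies in $\cP_a^-$.
\end{proposition}

\begin{proof}
The sequence is bounded in $H^2$ by \eqref{G} and \eqref{GN}. Since $\|\Delta u_n\|_2>\rho>\mu a$ and $Q(u_n)=0$,
\[
\gamma\|u_n\|_p^p=\|\Delta u_n\|_2^2-\frac\mu2\|\nabla u_n\|_2^2\ge\frac{\rho^2}2 .
\]
Write $u_n=v_n+w_n$ as in Lemma \ref{split}, and suppose that $\|w_n\|_{H^2}$ is bounded away from zero along a subsequence. The same is true of $\|v_n\|_{H^2}$. Put
\[
t_n=\min\{\bar s_{v_n},\bar s_{w_n}\}.
\]
For $f=v_n$ and $f=w_n$, Lemma \ref{shape} and the equation $\phi_f'(\bar s_f)=0$ give
\[
\bar s_f^{\,2}\|\Delta f\|_2>\rho,\qquad \gamma\,\bar s_f^{\,2q-4}\|f\|_p^p\le\|\Delta f\|_2^2 .
\]
Both pieces are bounded in $H^2$, and $\max\{\|v_n\|_p,\|w_n\|_p\}$ is bounded away from zero. So $\{t_n\}$ stays in a compact subset of $(0,\infty)$.

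At $s=t_n$, Lemma \ref{key}(i) applies to one of the pieces and Lemma \ref{key}(ii) to the other. Since $\phi_{u_n}$ is maximal at $s=1$, \eqref{add} yields
\begin{align*}
M_\mu+\frac\omega2a^2+o(1)=I_\omega(u_n)&\ge I_\omega(t_n\star u_n)\\
&=I_\omega(t_n\star v_n)+I_\omega(t_n\star w_n)+o(1)\ge M_\mu+\frac\omega2a^2+\delta'+o(1)
\end{align*}
for some $\delta'>0$, which is impossible. Hence $w_n\to0$ in $H^2$, and $\{u_n\}$ converges by Lemma \ref{split}. The limit lies in $\cP_a$ and has energy $M_\mu>0$, so it lies in $\cP_a^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We have $M_\mu>0$ by Corollary \ref{cor}, and Proposition \ref{P2} gives a minimizer. Let $u$ be any minimizer. Since $\phi_u''(1)<0$, the implicit function theorem shows that $v\mapsto\bar s_v$ is $C^1$ on $S_a$ near $u$. The function $v\mapsto\phi_v(\bar s_v)$ has a minimum at $u$. Because $\bar s_u=1$ and $\phi_u'(1)=0$, its differential at $u$ equals that of $\Psi_\mu|_{S_a}$. So $u$ is a critical point.

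(ii) This follows from Lemma \ref{sol}.

(iii) and (iv). Let $M_0$ be the maximum of $\frac12r^2-\kappa r^q$ over $r\ge0$. It is attained at $r_0=(q\kappa)^{-1/(q-2)}$, and $M_0=\frac{q-2}{2q}r_0^2$. Write $b_\mu=b(u_\mu^-)$ and $c_\mu=c(u_\mu^-)$. Then
\[
M_0\ge H(\beta,1)\ge M_\mu=H(b_\mu,c_\mu)\ge g_{b_\mu,c_\mu}(r_0)\ge M_0-\frac{\mu ar_0}2+\kappa(1-c_\mu)r_0^q .
\]
Hence $M_\mu\to M_0$ and $c_\mu\to1$ as $\mu\to0^+$. Moreover $b_\mu\ge\beta$, since $H(b_\mu,1)\le H(b_\mu,c_\mu)\le H(\beta,1)$ and $H$ is strictly decreasing in $b$ by \eqref{slope}. Finally, \eqref{G} and \eqref{GN} give $\|\Delta u_\mu^-\|_2\to r_0$.

By Lemma \ref{opt}, along a subsequence of any sequence $\mu\to0^+$ and after translations, $u_\mu^-\to u^-$ in $H^2$. The limit satisfies
\[
u^-\in S_a,\qquad c(u^-)=1,\qquad\|\Delta u^-\|_2=r_0,\qquad\Psi_0(u^-)=M_0 .
\]
By \eqref{lambda}, $\lambda_\mu^-\to(1-\gamma)a^{-2}\|u^-\|_p^p$, so $u^-$ solves \eqref{eq} with $\mu=0$. Any solution $v$ of that problem satisfies the Pohozaev identity, and so lies at the only critical point of its fiber. Thus
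\[
\Psi_0(v)=\max_{r\ge0}\Big(\frac{r^2}2-\kappa c(v)r^q\Big)\ge M_0 .
\]
Therefore $u^-$ is a ground state, which proves (iii).

If $p=4^*$, then $\lambda_\mu^-\to0$ because $\gamma=1$. Also $\kappa=\cS^{-p/2}/p$, so $r_0^2=\cS^{N/4}$ and $M_0=\frac2N\cS^{N/4}$. The function $u^-$ is a Sobolev extremal with $\|\Delta u^-\|_2^2=\cS^{N/4}$, so it is a translate of $\pm U_\eps$. The condition $\|u^-\|_2=a$ fixes $\eps=a/\|U_1\|_2$, independently of the subsequence. This proves (iv).
\end{proof}

\begin{remark}\label{beta}
Let $p=4^*$ and $N\ge9$. Using the equation for $U_1$ and Euler's beta integral, one finds
\[
\frac{\|\nabla U_1\|_2^2}{\|U_1\|_2^2}=\frac{N(N-4)(N-8)}{4(N-3)},\qquad
\frac{\|\Delta U_1\|_2^2}{\|U_1\|_2^2}=\frac{N(N^2-4)(N-4)(N-6)(N-8)}{16(N-1)(N-3)} .
\]
Hence
\[
\beta^2=\frac{N(N-1)}{N^2-4}\cdot\frac{N-4}{N-3}\cdot\frac{N-8}{N-6}.
\]
This equals $\frac{20}{77}$ for $N=9$, and is at least $\frac9{10}\cdot\frac67\cdot\frac12$ for $N\ge10$. So $\beta>1/2$ and $\mu_a=\mu_0$.
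\end{remark}

\begin{remark}\label{complex}
The numbers $\cC$, $\alpha_\mu$ and $M_\mu$ do not change if complex-valued functions are allowed. Since the Pohozaev identity also holds for complex solutions, the real solutions above have the same variational characterizations in the complex space.

To see this, let $u\in S_a$ be complex-valued. Let $K$ be a real linear combination of $\|\Delta\cdot\|_2^2$, $\|\nabla\cdot\|_2^2$ and $\|\cdot\|_2^2$ with $K(u)=0$. The numbers $K(\operatorname{Re}u)$ and $K(\operatorname{Im}u)$ have sum zero, and multiplying $u$ by $i$ exchanges them. So both vanish after multiplication by a suitable constant phase. Then
\[
u=\sqrt{\theta_1}\,v_1+i\sqrt{\theta_2}\,v_2,\qquad\theta_1+\theta_2=1,
\]
with real $v_j\in S_a$ and $K(v_j)=0$ (take $v_1=v_2$ if one part vanishes). By convexity, $|u|^p\le\theta_1|v_1|^p+\theta_2|v_2|^p$, and hence $\Psi_\mu(u)\ge\theta_1\Psi_\mu(v_1)+\theta_2\Psi_\mu(v_2)$.

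The choice $K=\|\Delta\cdot\|_2^2-a^{-2}\|\Delta u\|_2^2\|\cdot\|_2^2$ gives $\|\Delta v_j\|_2=\|\Delta u\|_2$. This settles $\cC$ and $\alpha_\mu$, and Corollary \ref{cor} then holds for complex functions.

For $u\in\cP_a^-$ choose $K=G-a^{-2}\Psi_\mu(u)\|\cdot\|_2^2$. One of the $v_j$, call it $v$, satisfies $\Psi_\mu(v)\le\Psi_\mu(u)=G(v)$, so $Q(v)\le0$. By \eqref{G}, the function $s\mapsto G(s\star v)$ changes sign once, from negative to positive, and increases where it is positive. It is negative at $s_v$ and positive at $1$, so $s_v<1$. Since $Q(v)\le0$, we get $\bar s_v\le1$. Thus $\bar s_v\star v$ is a real element of $\cP_a^-$ with energy $G(\bar s_v\star v)\le G(v)=\Psi_\mu(u)$.
\end{remark}

\end{document}
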